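\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[vmargin=80pt,hmargin=60pt]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\hh}{\mathbf h}
\newcommand{\Hs}{\mathcal H}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[Integrability of higher-order Lagrangian field theories]{A sharp integrability criterion for higher-order Lagrangian field theories}
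\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Skinner-Rusk formalism for higher-order field theories, the fields are the integral sections of a connection that solves a dynamical equation. Solutions are known to exist, but they need not have integral sections. We determine exactly which Hessians guarantee the local existence of a flat solution, for any order, any number of fields and any dimension of the base. For analytic Lagrangians, the determinant of the symbol of the Hessian must not vanish identically. For smooth Lagrangians, the symbol must be microhyperbolic. If it is not, a perturbation of the quadratic Lagrangian that vanishes to infinite order at a point leaves no extremal near that point, not even a weak one. Regularity is in general neither necessary nor sufficient. The criterion is illustrated with several examples.
\end{abstract}
\maketitle

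\section{Introduction}
The geometric formulations of classical field theory replace the vector field of mechanics with an Ehresmann connection, and they recover the fields as its integral sections. Let $L:J^k\pi\to\RR$ be a Lagrangian on the $k$th jet bundle of a fiber bundle $\pi:E\to M$. Extending the construction of Skinner and Rusk \cite{SR}, Campos, de Le\'on, Mart\'in de Diego and Vankerschaver \cite{CLMV} gave a formulation of this kind that requires no choice of a Cartan form. Their dynamical equation lives on a submanifold $W_2$ of the space of velocities and momenta. It has solutions for every $L$ when $k>1$ and $\dim M>1$, and the integral sections of a solution satisfy the Euler-Lagrange equations \cite[Propositions 3.3 and 3.6]{CLMV}. The last statement is conditional, since a connection may have no integral section at all. To obtain a field through every point one needs a \emph{flat} solution.

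In mechanics, it is enough that $L$ be regular, that is, that its Hessian with respect to the highest derivatives be non-degenerate. In field theory regularity still characterizes when $W_2$ is multisymplectic \cite[Proposition 3.4]{CLMV}, but it does not settle the question. Echeverr\'ia-Enr\'iquez, Mu\~noz-Lecanda and Rom\'an-Roy \cite{EMR} stressed that, already at first order, integrable solutions are not guaranteed in the regular case. They proposed an algorithm that searches for a submanifold on which a given solution is integrable, and recent work still refers the problem to such an algorithm (see, for instance, \cite{LIRRV}). At higher order, Vitagliano \cite{Vi} showed that extremals lift to the mixed space, uniquely up to gauge terms, and Prieto-Mart\'inez and Rom\'an-Roy \cite{PR} removed this freedom for $k=2$. These results compare two sets of equations, and they do not say when either can be solved.

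In this paper, we find the condition on the Hessian that takes the place of regularity. It depends only on the symbol $S(\xi)$ of the Hessian, a symmetric matrix of forms of degree $2k$. Our main result, Theorem \ref{th.smooth}, states that \emph{every smooth Lagrangian with a given Hessian at a point admits flat solutions near that point if and only if $S$ is microhyperbolic}. This means that, at each real $\xi\neq0$, some directional derivative of $S$ is positive definite on $\ker S(\xi)$. For analytic Lagrangians the corresponding condition is $\det S\not\equiv0$ (Theorem \ref{th.analytic}). First-order theories are included.

The analytic case is an application of the Cauchy-Kovalevskaya theorem, whereas the smooth case belongs to the theory of local solvability. The notion of microhyperbolicity that we use is Ivrii's \cite{Iv}. For scalar equations it amounts to real principal type, where solvability is due to H\"ormander \cite{H55} in the linear case, and to Goodman and Yang \cite{GY} and Dencker \cite{D2} in the nonlinear and quasilinear cases. Linear microhyperbolic systems belong to Dencker's class of quasi-symmetrizable systems, which are locally solvable \cite{D1}. We need nonlinear systems, with characteristics of any multiplicity and with smooth dependence on the initial jet. We treat them by combining the usual positive commutator method, a complex absorbing term (see, for instance, \cite{Va}) and the Nash-Moser theorem \cite{Ha}.

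In the opposite direction, H\"ormander \cite{H60} gave a real self-adjoint equation without solutions, and Colombini and Spagnolo \cite{CS} gave weakly hyperbolic ones. From these works we borrow two ideas: to test the equation against approximate solutions, and to place the obstructions in a sequence of sets that shrink to a point. Our construction applies to \emph{every} symmetric symbol that is not microhyperbolic. To our knowledge this converse is new, even for one field, and it is what makes the criterion sharp.

Throughout the paper $m=\dim M\geq2$, the fibers of $E$ have dimension $n\geq1$, and $k\geq1$. The multi-indexes $I,J,K$ belong to $\mathbb N^m$, the length of $K$ is always $k$, and $1_i$ is the $i$th unit multi-index. Repeated indexes are summed. We usually omit the fiber index and treat $u_J$ and $p^{I,i}$ as vectors in $\RR^n$. The dot product is extended bilinearly to $\CC^n$, and $D=-\ii\partial$.

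\section{Jet bundles and symbols}
We follow the notation of \cite{CLMV,Sa}. Let $\eta$ be a volume form on $M$, let $(x^i,u^\alpha)$ be adapted coordinates with $\eta=d^mx$, and let $(x^i,u^\alpha_J)$, $|J|\leq k$, be the induced coordinates on $J^k\pi$. An \emph{extremal} of $L$ is a smooth local section $u$ that satisfies
\begin{equation}\label{eq.el}
\mathcal E(u):=\sum_{|J|\leq k}(-1)^{|J|}\partial^J\Big(\frac{\partial L}{\partial u_J}\circ j^ku\Big)=0.
\end{equation}
All our statements are local. We fix a point $z\in J^k\pi$, and we center the coordinates so that it lies over $x=0$.

The bundle $J^k\pi\to J^{k-1}\pi$ is affine, so the Hessian of $L$ along its fiber at $z$,
\[ \Hs^{KK'}_{\alpha\beta}=\frac{\partial^2L}{\partial u^\alpha_K\partial u^\beta_{K'}}(z),\qquad |K|=|K'|=k, \]
is a well defined symmetric bilinear form $\Hs$ on the fiber of $S^kT^*M\otimes V\pi$. The Lagrangian is \emph{regular} at $z$ if $\Hs$ is non-degenerate.

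\begin{definition}
The \emph{symbol} of $\Hs$ is the real symmetric $n\times n$ matrix
\[ S(\xi)=\sum_{K,K'}\Hs^{KK'}\xi^{K+K'},\qquad \xi\in T_0^*M=\RR^m. \]
We say that $S$ is \emph{determined} if $\det S\not\equiv0$. We say that it is \emph{microhyperbolic} if, for each real $\xi\neq0$, there exists $\theta\in\RR^m$ such that
\[ a\cdot\partial_\theta S(\xi)\,a>0\quad\textrm{for all nonzero } a\in\ker S(\xi), \]
where $\partial_\theta=\theta_i\,\partial/\partial\xi_i$.
\end{definition}

Both notions are independent of the coordinates. Expanding \eqref{eq.el}, we obtain
\begin{equation}\label{eq.quasilinear}
\mathcal E(u)=\sum_{|J|=2k}a_J(j^ku)D^Ju+a_*(j^{2k-1}u),
\end{equation}
where the $a_J$ are real symmetric matrices with $\sum_Ja_J(z)\xi^J=S(\xi)$. In particular, the Euler-Lagrange operator of the quadratic Lagrangian
\[ L_\Hs=\tfrac12\,u_K\cdot\Hs^{KK'}u_{K'} \]
is $S(D)$.

\begin{lemma}\label{th.determined}
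A microhyperbolic symbol is determined.
\end{lemma}

\begin{proof}
Take $\xi\neq0$ and $\theta$ as in the definition, and split $\RR^n$ into $\ker S(\xi)$ and its orthogonal complement. For small $t$, the block of $S(\xi+t\theta)$ on the complement is invertible. Its Schur complement is $t$ times a positive definite matrix, up to $O(t^2)$. Hence $S(\xi+t\theta)$ is invertible for small $t\neq0$.
\end{proof}

\section{Integrability in the Skinner-Rusk formalism}
The velocity-momentum space $W_0=J^k\pi\times_{J^{k-1}\pi}\Lambda^m_2(J^{k-1}\pi)$ has coordinates $(x^i,u_J,p^{I,i},p)$, with $|J|\leq k$ and $|I|\leq k-1$. It carries the function and the form
\[ H_0=p+p^{I,i}\cdot u_{I+1_i}-L,\qquad \Omega_{H_0}=\Omega+dH_0\wedge\eta, \]
where $\Omega$ is the pullback of the canonical multisymplectic form of the second factor.

\subsection{The dynamical equation}
The dynamical equation for the horizontal projector $\hh$ of a connection is
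\begin{equation}\label{eq.dynamical}
i_\hh\Omega_{H_0}=(m-1)\Omega_{H_0}.
\end{equation}
It is posed along the submanifold $W_2\subset W_0$ given by
\[ H_0=0,\qquad \sum_{I+1_i=K}p^{I,i}=\frac{\partial L}{\partial u_K}. \]
Note that $W_2\to J^k\pi$ is an affine bundle. In coordinates, it is modeled on the space $\mathcal Q$ of families $q=(q^{I,i})$ such that $\sum_{I+1_i=K}q^{I,i}=0$ for all $K$.

Consider a connection on an open subset of $W_2$, and let $A_{Jj}$ and $B^{Ii}_j$ be the components along $\partial/\partial u_J$ and $\partial/\partial p^{I,i}$ of the horizontal lift of $\partial/\partial x^j$. By \cite[\S3.1]{CLMV}, it solves \eqref{eq.dynamical} if and only if
\[ A_{Ii}=u_{I+1_i}\quad(|I|\leq k-1),\qquad \sum_{I+1_i=J}p^{I,i}+B^{Jj}_j=\frac{\partial L}{\partial u_J}\quad(|J|\leq k-1). \]
Therefore, a flat solution is the same as a local foliation of $W_2$ by sections of the form $(j^ku,p^{I,i})$ that satisfy
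\begin{equation}\label{eq.sections}
(\mathcal Dp)^J:=\sum_{I+1_i=J}p^{I,i}+\partial_jp^{J,j}=\frac{\partial L}{\partial u_J}\circ j^ku,\qquad |J|\leq k.
\end{equation}
Here $p^{J,j}=0$ if $|J|=k$, and the remaining coordinate $p$ is fixed by $H_0=0$.

\begin{definition}
The Lagrangian $L$ is \emph{integrable at} $z$ if each point of $W_2$ over $z$ has a neighborhood in $W_2$ on which \eqref{eq.dynamical} admits a smooth flat solution.
\end{definition}

\subsection{Description of the flat solutions}
Our first step is to eliminate the momenta. A \emph{complete family} at $z$ is a family of extremals $u_t$, defined on a common neighborhood of $0$ and smooth in $(x,t)$, such that $j^k_0u_t=t$ for all $t$ near $z$ in the fiber of $J^k\pi$ over $0$.

\begin{proposition}\label{th.family}
For any smooth Lagrangian $L$, the following are equivalent.
\begin{enumerate}
\item $L$ is integrable at $z$.
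\item Equation \eqref{eq.dynamical} has a flat solution near some point of $W_2$ over $z$.
\item There is a complete family at $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (1) implies (2). For any functions $p^{I,i}$ we have the identity
\begin{equation}\label{eq.telescope}
\sum_{|J|\leq k}(-1)^{|J|}\partial^J(\mathcal Dp)^J=0,
\end{equation}
so \eqref{eq.sections} implies that $u$ is an extremal. The integral sections of a flat connection depend smoothly on their value at $0$. Choosing this value by means of a local section of $W_2\to J^k\pi$, we see that (2) implies (3).

Assume (3). Given an extremal $u$, define its usual local momenta $p[u]$, by descending induction on $|I|$, as
\[ p^{I,i}=\frac{I(i)+1}{|I|+1}\Big(\frac{\partial L}{\partial u_{I+1_i}}\circ j^ku-\partial_jp^{I+1_i,j}\Big). \]
Then \eqref{eq.sections} holds for $|J|\geq1$, and by \eqref{eq.telescope} it also holds for $J=0$.

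We now construct, for each $q\in\mathcal Q$, a solution $p_q$ of $\mathcal Dp_q=0$ with $p_q(0)=q$ that depends linearly on $q$. If $k=1$ then $\mathcal Q=0$, so let $k\geq2$. In terms of the polynomials $p^i=\sum_Ip^{I,i}\zeta^I$, the equation reads $(\zeta_i+\partial_i)p^i=0$. It is solved by $p^i=(\zeta_j+\partial_j)r^{ij}$ for any skew-symmetric $r^{ij}(x,\zeta)$ of degree at most $k-2$ in $\zeta$. Write $q^i=q^i_++q^i_-$, where $q^i_+$ is the part of degree $k-1$, so that $\zeta_iq^i_+=0$. Put
\[ r^{ij}=\frac1k\Big(\frac{\partial q^i_+}{\partial\zeta_j}-\frac{\partial q^j_+}{\partial\zeta_i}\Big)+\frac{q^i_-x^j-q^j_-x^i}{m-1}. \]
At $x=0$ we have $\zeta_jr^{ij}=q^i_+$ and $\partial_jr^{ij}=q^i_-$, as required.

Finally, consider the map into $W_2$
\[ (x,t,q)\longmapsto\big(j^k_xu_t,\ p[u_t](x)+p_q(x)\big). \]
It is fibered over $M$, and at $x=0$ it is $(t,q)\mapsto(t,p[u_t](0)+q)$. Hence it is a local diffeomorphism at each point $(0,z,q)$, and these points are mapped onto the fiber of $W_2$ over $z$. The sections obtained by fixing $(t,q)$ satisfy \eqref{eq.sections}, so they form the desired foliation.
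\end{proof}

\subsection{Analytic Lagrangians}

\begin{theorem}\label{th.analytic}
Let $\Hs$ be a symmetric bilinear form with symbol $S$. Every real analytic Lagrangian with Hessian $\Hs$ at $z$ is integrable at $z$ if and only if $S$ is determined. If $S$ is not determined, some polynomial Lagrangian with Hessian $\Hs$ has no extremal near $0$.
\end{theorem}

\begin{proof}
If $S$ is determined, a unimodular linear change of coordinates makes $S(dx^m)$ invertible. By \eqref{eq.quasilinear}, the Euler-Lagrange equations can then be solved for $\partial_m^{2k}u$ while $j^ku$ is near $z$. Prescribe on $x^m=0$ the Cauchy data of the polynomial of degree at most $k$ whose $k$-jet at $0$ is $t$. The Cauchy-Kovalevskaya theorem, with $t$ as an additional independent variable, gives a complete family.

If $\det S\equiv0$, there is a nonzero row of real polynomials $N(\xi)$ such that $N(\xi)S(\xi)=0$. Choose a polynomial $f:\RR^m\to\RR^n$ with $(N(\partial)f)(0)\neq0$. The extremals of $L_\Hs-f\cdot u$ satisfy $(-1)^kS(\partial)u=f$, and applying $N(\partial)$ gives a contradiction at $0$.
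\end{proof}

\subsection{Smooth Lagrangians}
We come to the main result.

\begin{theorem}\label{th.smooth}
Let $\Hs$ be a symmetric bilinear form with symbol $S$. The following are equivalent.
\begin{enumerate}
\item $S$ is microhyperbolic.
\item Every smooth Lagrangian with Hessian $\Hs$ at $z$ is integrable at $z$.
\item Every smooth Lagrangian with Hessian $\Hs$ at $z$ has an extremal with $k$-jet $z$.
\end{enumerate}
Moreover, if $S$ is not microhyperbolic, there is a Lagrangian
\begin{equation}\label{eq.bad}
L=L_\Hs+\frac12\sum_{|J|,|J'|\leq k}u_J\cdot c^{JJ'}(x)u_{J'}-f(x)\cdot u,
\end{equation}
with $c^{JJ'}$ and $f$ smooth, real and vanishing to infinite order at $0$, whose Euler-Lagrange equations have no weak solution of Sobolev class $H^k$ in any neighborhood of $0$.
\end{theorem}

The proof rests on two results about linear operators, Propositions \ref{th.tame} and \ref{th.perturbation}, which are proved in the appendices. We also use the following facts from Hamilton \cite{Ha}.
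\begin{itemize}
\item Spaces of smooth vector-valued functions on a compact manifold are tame, and nonlinear differential operators are smooth tame maps.
\item If a smooth tame family of linear maps is invertible, and the family of inverses is continuous and satisfies tame estimates, then the latter is smooth tame (Part II, Theorem 3.1.1).
\item If the derivative of a smooth tame map between tame spaces has a smooth tame family of right inverses, then the map has a smooth right inverse near the image of any point (Part III, Theorem 1.1.3).
\end{itemize}

\begin{proof}
By Proposition \ref{th.family}, (2) implies (3). It remains to prove that (1) implies (2), and to prove the last assertion, which shows that (3) implies (1).

\emph{Sufficiency.} Assume (1). Subtracting a polynomial from the fiber coordinates, we may suppose that $z$ is the jet of the zero section. We work on the torus $\TT=(\RR/8\mathbb Z)^m$, with $\Lambda=(1-\Delta)^{1/2}$. Fix smooth real functions $\chi$ and $\psi=\psi_0^2$ on $\TT$ such that $\chi=1$ for $|x|\leq2$, $\chi$ is supported in $|x|<3$, and the smooth function $\psi_0$ vanishes exactly on $|x|\leq1$.

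For $v\in C^\infty(\TT,\RR^n)$ put $v^\varepsilon_I=\varepsilon^{2k-|I|}\partial^Iv$, and define
\[ \mathcal E_\varepsilon(v)=S(D)v+\chi\Big[\sum_{|J|=2k}\big(a_J(\varepsilon x,v^\varepsilon_I)-a_J(z)\big)D^Jv+a_*(\varepsilon x,v_I^\varepsilon)\Big]. \]
If $\varepsilon>0$ and $\mathcal E_\varepsilon(v)=0$ on $|x|<1$, then $u(x)=\varepsilon^{2k}v(x/\varepsilon)$ is an extremal on $|x|<\varepsilon$, by \eqref{eq.quasilinear}. The linearization of $\mathcal E_\varepsilon$ at $v$ has the form
\begin{equation}\label{eq.P}
P=S(D)+\sum_{|J|\leq2k}b_J(x)\partial^J,\qquad b_J\textrm{ real, and symmetric if }|J|=2k.
\end{equation}
Here $b=(b_J)$ is a smooth function of $(\varepsilon,x,j^{2k}v)$ that vanishes at $\varepsilon=0$. Thus $\norm b_{C^N}=O(\varepsilon)$ when $v$ is bounded in $C^{N+2k}$.

By Proposition \ref{th.tame}, if $\norm b_{C^N}$ is small for a suitable fixed $N$, then $P-\ii\psi\Lambda^{2k}$ is invertible with tame estimates. The resolvent identity shows that the inverse is continuous in $b$, so it is smooth tame. For real $f$, write $(P-\ii\psi\Lambda^{2k})^{-1}f=v+\ii w$ and $R_bf=(v,w)$. Taking real parts, we see that $R_b$ is a right inverse of
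\[ \mathcal P_b(v,w)=Pv+\psi\Lambda^{2k}w. \]

We can also prescribe the $k$-jet of $v$. If $q$ is a polynomial of degree at most $k$, then $S(D)(\chi q)$ vanishes on $|x|\leq2$, so we may define
\[ e_b(q)=\Big(\chi q,\,-\Lambda^{-2k}\big(\psi^{-1}S(D)(\chi q)\big)\Big)-R_b\big((P-S(D))(\chi q)\big). \]
This pair lies in the kernel of $\mathcal P_b$. After enlarging $N$, the $k$-jet at $0$ of its first component is $j^k_0q+O(\norm b_{C^N}|q|)$. Correcting $R_b$ by means of $e_b$, we obtain, for small $b$, a smooth tame family of right inverses of $(v,w)\mapsto(\mathcal P_b(v,w),j^k_0v)$.

Now consider the smooth tame map
\[ \Psi(\varepsilon,v,w)=\big(\varepsilon,\ \mathcal E_\varepsilon(v)+\psi\Lambda^{2k}w,\ j^k_0v\big). \]
For $\varepsilon=0$ its last two components are affine in $(v,w)$, with surjective linear part, so $\Psi(0,v_0,w_0)=0$ for some $(v_0,w_0)$. Near that point the derivative of $\Psi$ is triangular, and it has a smooth tame family of right inverses by the above. Hence $\Psi$ has a smooth right inverse near $0$. Evaluate it at $(\varepsilon,0,t)$, with $\varepsilon>0$ small and fixed and $t$ near $0$. We obtain functions $v_t$, smooth in $(x,t)$, such that $j^k_0v_t=t$ and $\mathcal E_\varepsilon(v_t)=0$ on $|x|<1$. After a linear change of the parameter, $\varepsilon^{2k}v_t(x/\varepsilon)$ is a complete family, and (2) follows from Proposition \ref{th.family}.

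\emph{Necessity.} Assume that $S$ is not microhyperbolic. Choose open balls $B_N$, $N\geq1$, that shrink to $0$ and whose closures are disjoint and do not contain $0$. Apply Proposition \ref{th.perturbation} to $B_N$, with $\delta=2^{-N}$, and add the resulting coefficients $c^{JJ'}_N$ and sources $f_N$ over $N$. The series converge in $C^\infty$, and their sums vanish to infinite order at $0$. They define a Lagrangian \eqref{eq.bad}, whose Hessian at $z$ is $\Hs$. A weak solution $u\in H^k$ in a neighborhood of $0$ would satisfy $\norm u_{H^k(B_N)}\geq2^N$ for all large $N$, which is impossible.
\end{proof}

\begin{remark}
If $m=1$, then $S(\xi)=\Hs\xi^{2k}$, and $S$ is microhyperbolic, or determined, exactly when $\Hs$ is non-degenerate. Both conditions therefore extend the regularity condition of mechanics.
\end{remark}

\section{Examples}
We first examine some general classes of Lagrangians, and then two of the models studied in \cite{CLMV}.

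\begin{example}[Scalar fields]
If $n=1$, Euler's identity shows that $S$ is microhyperbolic if and only if $dS(\xi)\neq0$ for all real $\xi\neq0$. If moreover $k=1$, this says that $\Hs$ is non-degenerate. So every regular smooth first-order scalar Lagrangian is integrable, whatever the signature of its Hessian, and no degenerate Hessian gives this guarantee.
\end{example}

\begin{example}[Elliptic and hyperbolic systems]
If $S(\xi)$ is invertible for all real $\xi\neq0$, the condition is vacuous. This covers the Legendre-Hadamard condition at every order. In nonlinear elastodynamics $S(\tau,\xi')=\tau^2\mathrm{Id}-C(\xi')$, with $C(\xi')$ positive definite for $\xi'\neq0$. Then $\tau\neq0$ at the characteristic covectors and $\partial_\tau S=2\tau\,\mathrm{Id}$. Hence $S$ is microhyperbolic, even where wave speeds coincide.
\end{example}

\begin{example}[Two wave equations]
The regular Lagrangians
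\[ \tfrac12(u_t^2-u_x^2+v_t^2-v_x^2)\quad\textrm{and}\quad u_tv_t-u_xv_x \]
have the same extremals. The first symbol is microhyperbolic. The second is not, because it vanishes on the light cone and all its derivatives have zero diagonal. Thus the first Lagrangian remains integrable at $z$ under any smooth perturbation that preserves its Hessian there. The second loses all its extremals near $0$ under a perturbation that vanishes to infinite order.
\end{example}

\begin{example}[Regularity at higher order]
The Lagrangian $u_{xx}u_{yy}-u_{xy}^2+u$ is regular. Its space $W_2$ is multisymplectic and carries solutions of \eqref{eq.dynamical}, but its Euler-Lagrange equation is $1=0$.

In fact, for $k\geq2$ regularity carries no information about integrability, because it can always be achieved by adding a null Lagrangian (for this device at first order, see \cite{KS}). Decompose $T\in S^k\RR^m$ into its harmonic components $T_l$, of which there are at least two. By orthogonal invariance, $|(\xi^k)_l|^2=\mu_l|\xi|^{2k}$ with $\mu_l>0$. Choose nonzero numbers $c_l$ with $\sum c_l\mu_l=0$, and apply the quadratic form $\sum c_l|T_l|^2$ to the $k$th derivatives of each field. The sum over the fields is a regular Lagrangian $L'$ with constant coefficients and zero symbol, so its Euler-Lagrange operator vanishes. For large $\tau$, the Lagrangian $L+\tau L'$ is regular at $z$ and has the same symbol and extremals as $L$. In particular, the counterexamples of Theorems \ref{th.analytic} and \ref{th.smooth} can be made regular for every symbol to which they apply.
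\end{example}

\begin{example}[The loaded plate]
For $L=\frac12(u_{xx}^2+2u_{xy}^2+u_{yy}^2)-qu$ we have $S=|\xi|^4$. Hence $L$ is integrable everywhere, for any smooth load $q$. The same holds for the singular Lagrangian $\frac12(\Delta u)^2-qu$.
\end{example}

\begin{example}[The Camassa-Holm equation]
The Lagrangian $L=\frac12(u_xu_t^2+u_x^{-1}u_{xt}^2)$ is singular, with symbol $S=u_x^{-1}\xi_x^2\xi_t^2$. It is analytic and $S$ is determined, so it is integrable wherever $u_x\neq0$. However, $dS$ vanishes on both axes. At any point, therefore, some smooth Lagrangian with the same Hessian has no extremal.
\end{example}

\section{Conclusion}
We have characterized the Hessians for which the dynamical equation $i_\hh\Omega_{H_0}=(m-1)\Omega_{H_0}$ always has flat local solutions. Their symbols are the determined ones in the analytic category and the microhyperbolic ones in the smooth category. Under these conditions, a neighborhood of each point of $W_2$ over $z$ is foliated by solutions of the field equations, and no weaker condition on the Hessian at $z$ yields even one extremal.

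An individual Lagrangian whose symbol fails the criterion may still be integrable, for reasons that its Hessian at a point cannot detect, such as a gauge symmetry. For such a Lagrangian, Proposition \ref{th.family} reduces the question to the existence of a complete family. We have not considered global flat solutions.

\appendix

\section{Tame estimates}
We keep the notation $\TT,\Lambda,\chi,\psi,\psi_0$ of the proof of Theorem \ref{th.smooth}, and $\norm\cdot_s$ is the norm of $H^s(\TT)$. We use the symbol calculus of pseudodifferential operators and G\aa rding's inequality for systems of order zero whose principal symbol has positive definite Hermitian part \cite{Ta}. In each case, the constants depend on a fixed finite number of derivatives of the symbols.

\begin{proposition}\label{th.tame}
Let $S$ be microhyperbolic. There exist $N$ and $\delta>0$ such that, if $P$ has the form \eqref{eq.P} and $\norm b_{C^N}<\delta$, then $P-\ii\psi\Lambda^{2k}$ is bijective on $C^\infty(\TT,\CC^n)$. Moreover, if $(P-\ii\psi\Lambda^{2k})v=f$, then for all integers $s\geq0$
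\begin{equation}\label{eq.tame}
\norm v_{s+2k}\leq C_s\big(\norm f_{s+1}+\norm b_{C^{s+1}}\norm f_1\big).
\end{equation}
\end{proposition}

\begin{proof}
We prove \eqref{eq.tame} for $P_\epsilon=P-\ii(\psi+\epsilon)\Lambda^{2k}$, uniformly in small $\epsilon\geq0$.

\emph{Step 1: a weight.} Put $\hat S=|\xi|^{-2k}S$. At each unit $\xi$, microhyperbolicity gives $\theta$ and $C>0$ such that $\partial_\theta\hat S+C\hat S^2>0$. This inequality is open in $\xi$ and convex in $(\theta,C)$. By a partition of unity, it holds on the whole unit sphere with a single $C$ and a smooth $\theta(\xi)$, which we extend homogeneously of degree $0$.

Let $G=\chi(x)\,x\cdot\theta(\xi)$, and write $\{f,g\}=\partial_\xi f\cdot\partial_xg-\partial_xf\cdot\partial_\xi g$. For $|x|\leq2$ we have $\{\hat S,G\}=\partial_\theta\hat S$, and elsewhere $\psi$ is bounded below. Hence there are $c,C_0>0$ such that
\begin{equation}\label{eq.weight}
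|\xi|\{\hat S_b,G\}+C_0(\hat S_b^2+\psi^2)\geq2c
\end{equation}
whenever $\norm b_{C^1}$ is small. Here $\hat S_b$ is the principal symbol of $P\Lambda^{-2k}$, which is real and symmetric.

\emph{Step 2: an estimate with arbitrary lower order terms.} Let $P_\epsilon$ act diagonally on $r$-tuples of functions, and let $Q$ be any $nr\times nr$ differential operator of order $2k-1$. We claim that there is $N_0=N_0(m,k)$ with the following property. If \eqref{eq.weight} holds, $0\leq\epsilon\leq1$, and the coefficients $b$ and those of $Q$ are bounded in $C^{N_0}$ by a number $\beta$, then
\begin{equation}\label{eq.basic}
\norm v_{2k}\leq C_{r,\beta}\big(\norm{(P_\epsilon+Q)v}_1+\norm v_{2k-1}\big).
\end{equation}

Put $V=\Lambda^{2k}v$ and $T=(P_\epsilon+Q)\Lambda^{-2k}$. The operator $T$ has order $0$ and principal symbol $\hat T=\hat S_b-\ii(\psi+\epsilon)$. Let $A$ be a scalar operator of order $0$ with principal symbol $e^{-\tau G}$, and put $U=AV$. The commutator $[T,A]$ has order $-1$ and principal symbol $\ii\tau\{\hat T,G\}e^{-\tau G}$. Therefore
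\[ \Lambda TU=\Lambda ATV+\ii\tau BU+RV, \]
where $B$ has principal symbol $|\xi|\{\hat T,G\}$ and does not depend on $\tau$, and $R$ has order $-1$.

Since $\hat S_b$ is Hermitian and $\Lambda\psi-\psi_0\Lambda\psi_0$ has order $0$, we have $\im\langle\Lambda TU,U\rangle\leq C_1\norm U_0^2$, with $C_1$ independent of $\tau$. Writing $\mathcal R=\norm{TV}_1+\norm V_{-1}$, we get
\[ \tau\re\langle BU,U\rangle\leq C_1\norm U_0^2+C_\tau\mathcal R\norm U_0. \]
On the other hand, $\hat T^*\hat T\geq\hat S_b^2+\psi^2$, so \eqref{eq.weight} and G\aa rding's inequality give
\[ \re\langle BU,U\rangle+C_0\norm{TU}_0^2\geq c\norm U_0^2-C\norm U_{-1}^2. \]
Both $\norm{TU}_0$ and $\norm U_{-1}$ are at most $C_\tau\mathcal R$. Choosing $\tau c>C_1+1$, we obtain $\norm U_0\leq C\mathcal R$. As $A$ is elliptic, \eqref{eq.basic} follows. Note that the size of $Q$ affects the choice of $\tau$, but not the smallness required of $b$.

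\emph{Step 3: the case $s=0$.} Let $N=N_0+2$. We claim that $\norm v_{2k}\leq C\norm{P_\epsilon v}_1$ if $\norm b_{C^N}$ and $\epsilon$ are small. Otherwise there are sequences $b_l\to0$ in $C^N$, $\epsilon_l\to0$ and $v_l$ with $\norm{v_l}_{2k}=1$, whose images tend to $0$ in $H^1$. A subsequence of $v_l$ converges weakly in $H^{2k}$ and strongly in $H^{2k-1}$, and by \eqref{eq.basic} its limit $v$ is not zero.

The function $V=\Lambda^{2k}v\in L^2$ satisfies $S(D)\Lambda^{-2k}V=\ii\psi V$. Since $S(D)\Lambda^{-2k}$ is bounded and self-adjoint, $\int\psi|V|^2=0$. So $V$ is supported in $|x|\leq1$ and $S(D)V=0$. Taking the Fourier transform on $\RR^m$ and using Lemma \ref{th.determined}, we get $V=0$, a contradiction.

\emph{Step 4: higher derivatives.} Let $s\geq1$ and $P_\epsilon v=f$. Apply $\partial^I$ for all $|I|=s$, and let $v^{(s)}$ be the tuple of the $\partial^Iv$. The terms in which exactly one derivative falls on a coefficient of order $2k$ can be written as $Qv^{(s)}$. Here $Q$ has order $2k-1$, and its coefficients are bounded in $C^{N_0}$ by a constant that depends only on $s$.

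The $H^1$ norms of the other terms of the commutator are bounded by multiples of $\norm v_{s+2k-1}$ and of products $\norm b_{C^l}\norm v_{s+2k+1-l}$, with $2\leq l\leq s+1$. By interpolation, each product is at most
\[ C_s\big(\norm b_{C^2}\norm v_{s+2k-1}+\norm b_{C^{s+1}}\norm v_{2k}\big). \]
Thus \eqref{eq.basic}, applied to $v^{(s)}$, yields
\[ \norm v_{s+2k}\leq C_s\big(\norm f_{s+1}+\norm v_{s+2k-1}+\norm b_{C^{s+1}}\norm v_{2k}\big). \]
We absorb the middle term by interpolation and use Step 3. This proves \eqref{eq.tame}.

\emph{Step 5: surjectivity.} For $\epsilon>0$ the operator $P_\epsilon$ is elliptic. Its index is zero, because the symbols $t(\hat S_b-\ii\psi)-\ii\epsilon$, $0\leq t\leq1$, are all invertible. It is injective by Step 3, hence bijective on $C^\infty$. By \eqref{eq.tame}, the functions $P_\epsilon^{-1}f$ are bounded in $C^\infty$, and any limit point as $\epsilon\to0$ solves $P_0v=f$.
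\end{proof}

\section{Non-solvable perturbations}
In this appendix $S$ is not microhyperbolic. Our goal is the following result.

\begin{proposition}\label{th.perturbation}
Let $B\subset\RR^m$ be an open ball, $N\in\mathbb N$ and $\delta>0$. There exist real $c^{JJ'},f\in C^\infty_c(B)$, with $C^N$ norms less than $\delta$, such that every weak solution $u\in H^k(B)$ of the Euler-Lagrange equations of \eqref{eq.bad} satisfies $\norm u_{H^k(B)}\geq1/\delta$.
\end{proposition}

We shall test the equations against a wave that oscillates in one variable $y$ and is concentrated near a point or a closed curve in the other variables. Its frequency will increase steeply with $|y|$, so that it can be cut off in $y$ with an error that is small in $H^{-k}$.

After a unimodular linear change of coordinates, microhyperbolicity fails at $dx^m$. Write $x=(x',y)$ with $y=x^m$, and let the index $j$ range from $1$ to $m-1$. Expand
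\[ S(\xi)=\sum_{l=0}^{2k}S_l(\xi')\xi_m^{2k-l},\qquad S_1(\xi')=A^j\xi_j, \]
where $S_l$ is homogeneous of degree $l$. For $a\in\CC^n$, let $X(a)\in\RR^{m-1}$ be the vector with components $X^j(a)=\bar a\cdot A^ja$.

\begin{lemma}\label{th.amplitude}
Any ball of $\RR^{m-1}$ contains a set $\Sigma$, which is a point or an embedded circle, with the following property. Near $\Sigma$ there is a smooth nowhere vanishing function $a(x')$, with values in $\ker S_0\otimes\CC$, such that
\begin{equation}\label{eq.transport}
\dv X(a)=0,\qquad X^j(a)\,\partial_jd=0,\qquad\textrm{where } d=\operatorname{dist}(\,\cdot\,,\Sigma)^2.
\end{equation}
Moreover, one of the following holds.
\begin{enumerate}
\item[(I)] $a$ is real.
\item[(II)] $a$ is constant, $X(a)=0$, and $\re a$, $\im a$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivative $\partial_{\xi_m}S(dx^m)=2kS_0$ vanishes on $\ker S_0$. So our hypothesis says that no linear form is positive on the compact set $\{X(a):a\in\ker S_0,\ |a|=1\}$. Hence $0$ lies in its convex hull, and $\sum_{l=1}^rX(a_l)=0$ for some nonzero real $a_l\in\ker S_0$. Take $r\geq1$ minimal. The $a_l$ are then independent, for otherwise $\sum a_la_l^T$ would be a sum of fewer terms of the same form.

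If $r=1$ take $a=a_1$, and if $r=2$ take $a=a_1+\ii a_2$. In both cases $X(a)=0$, and we let $\Sigma$ be a point.

Let $r\geq3$. For a symmetric $r\times r$ matrix $Q$, put $\ell(Q)^j=\sum Q_{ll'}\,a_l\cdot A^ja_{l'}$. The kernel of $\ell$ consists of the multiples of the identity. Indeed, subtracting from any other element of the kernel its least eigenvalue would give a nonzero positive semidefinite element of rank less than $r$, against minimality. Define
\[ \beta(s)=\big(1,\sqrt2\cos s,\sqrt2\sin s,\sqrt2\cos2s,\dots,\sqrt2\cos(r-2)s\big)\in\RR^r,\qquad \tilde a(s)=\sum\beta_l(s)a_l. \]
The mean of $\beta\beta^T$ is the identity, so $\gamma(s)=\int_0^sX(\tilde a)=\ell\big(\int_0^s\beta\beta^T\big)$ is a closed curve. The entries $Q_{12}$ and $Q_{13}$ factor through $\ell$, so a linear projection maps $\gamma(s)$ to $\sqrt2(\sin s,1-\cos s)$. Thus $\gamma$ is embedded.

Let $\Sigma$ be a small translated homothetic copy of $\gamma$, and let $s(x')$ be the parameter of the point of $\Sigma$ nearest to $x'$. Put $a=|X(\tilde a(s))|^{-1/2}\tilde a(s)$. Then $X(a)=\mathbf t(s(x'))$, where $\mathbf t$ is the unit tangent of $\Sigma$. The gradient of $s$ is parallel to $\mathbf t$, whereas $\mathbf t'$ and the gradient of $d$ are orthogonal to $\mathbf t$. This gives \eqref{eq.transport}.
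\end{proof}

\subsection*{The ansatz}
Translating $y$, choose $Z=\{d\leq d_0\}\times[-y_0,y_0]\subset B$ so that $a$ and $d$ are smooth near $Z$. Fix $\kappa>0$. For a large parameter $t$, put
\[ \lambda(y)=e^{t(1+\kappa y^2)},\qquad h=1/\lambda\leq e^{-t},\qquad \varphi(y)=\int_0^y\lambda,\qquad g(x')=e^{-t^2d}. \]
We write $f=O(h^l)$ if, for every $I$, there is $C_I$ such that $|\partial^If|\leq C_It^{C_I}h^l$ on $Z$ for all large $t$. These classes are stable under differentiation and behave as expected under products. We have $h^l=O(h^l)$, and $g$, $\log g$ and $\log\lambda$ are $O(1)$. A function of class $O(h)$ tends to $0$ in $C^\infty(Z)$ as $t\to\infty$.

In case (I), let $\mu=2$ and let $\Pi(x')$ be the orthogonal projection onto $a^\perp$. In case (II), let $\mu=1$ and $\Pi=0$. Fix $\varepsilon>0$ such that $-\varepsilon$ is not an eigenvalue of $S_0$, and put $\tilde S=S_0+\varepsilon\Pi$. Then $\tilde Sa=0$, and in case (I) the matrix $\tilde S$ is invertible on $a^\perp$. Consider the operator
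\begin{equation}\label{eq.ansatz}
\begin{split}
P={}&S(D)+D_y^k\big(\varepsilon\Pi+h^\mu V_0+h^{\mu+1}V\big)D_y^k\\
&+\tfrac12\big(D_jD_y^{k-1}h^\mu Y^jD_y^k+D_y^kh^\mu Y^jD_y^{k-1}D_j\big)+P_c,
\end{split}
\end{equation}
where $Y^j$ and $c$ are real functions, $V_0(x')$ and $V$ are real symmetric matrices, and
\[ P_c=D_y^{k-1}hcD_y^{k-1}\quad\textrm{in (I)},\qquad P_c=\tfrac\ii2\big(D_y^{k-1}hc\,\Theta D_y^k+D_y^khc\,\Theta D_y^{k-1}\big)\quad\textrm{in (II)}. \]
Here $\Theta$ is a constant real skew-symmetric matrix with $\bar a\cdot\ii\Theta a=-2\re a\cdot\Theta\im a\neq0$. The operator $P$ is real and formally self-adjoint, and $P-S(D)$ is the Euler-Lagrange operator of a real quadratic Lagrangian of order $k$. Finally, let
\[ F=e^{\ii\varphi}g\lambda^\nu,\qquad \nu=-k+\tfrac{\mu+1}2. \]

\begin{lemma}\label{th.wkb}
For every integer $n_0\geq1$ there exist $V_0,V,Y^j,c=O(1)$ and an amplitude $b=a+O(h)$, with $b-a$ orthogonal to $a$, such that
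\[ R:=h^{2k}F^{-1}P(Fb)=O(h^{n_0}). \]
\end{lemma}

\begin{proof}
Real symmetric coefficients cannot correct the component of $R$ along $\ii a$. We control it by means of a conservation law.

\emph{Step 1: the current.} Write $P=\sum D^JH_{JJ'}D^{J'}$, with $|J|,|J'|\leq k$ and $H_{J'J}=H_{JJ'}^*$. For the perturbation we use the expressions in \eqref{eq.ansatz}. For $S(D)$ we use real constant matrices with $|J|=|J'|=k$, assigning $A^j/2$ to each of the two pairs $(J,J')$ that make up $A^jD_jD_y^{2k-1}$.

In $\bar v\cdot Pv$, move the factors of $D^J$ onto $v$ one at a time, the $x'$-derivatives first, using $\bar f\cdot D_if'=\overline{D_if}\cdot f'-\ii\partial_i(\bar f\cdot f')$. Since $\sum\overline{D^Jv}\cdot H_{JJ'}D^{J'}v$ is real, we obtain
\[ \im(\bar v\cdot Pv)=-\dv\mathcal J,\qquad \mathcal J^i=\re\sum\overline{D^{J_1}v}\cdot D^{J_2}\big(H_{JJ'}D^{J'}v\big). \]
For each $(J,J')$, the sum contains $J(i)$ decompositions $J=J_1+1_i+J_2$. Take $v=Fb$, note that $|F|^2\lambda^{2k-1}=g^2\lambda^\mu$, and define $\rho$ by $2\mathcal J=g^2\lambda^\mu\rho$. Then
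\begin{equation}\label{eq.conservation}
2g^2\lambda^{\mu+1}\im(\bar b\cdot R)=-\dv(g^2\lambda^\mu\rho).
\end{equation}
We shall arrange that, for some $\rho_0=O(1)$ independent of $y$,
\begin{equation}\label{eq.target}
R\in\ii\RR a,\qquad \rho^j=X^j(a),\qquad \rho^m=h^\mu\rho_0\qquad\textrm{modulo }O(h^{n_0}).
\end{equation}
This suffices. Indeed, by \eqref{eq.transport} the field $(g^2\lambda^\mu X(a),g^2\rho_0)$ has zero divergence. So \eqref{eq.conservation} gives $\im(\bar b\cdot R)=O(h^{n_0})$, and since $\bar b\cdot a=|a|^2$, we conclude that $R=O(h^{n_0})$.

To expand $R$ and $\rho$, put
\[ \nabla_j=F^{-1}D_jF=-\ii(\partial_j+\partial_j\log g),\qquad M_q=h^qF^{-1}D_y^qF. \]
The operator $\nabla_j$ is purely imaginary and independent of $y$. Since $F^{-1}D_yF=\lambda-\ii(\partial_y+\nu\lambda'/\lambda)$, we have $M_q=1+\ii hM_q'+h^2M_q''$, where $M_q'$ and $M_q''$ are operators in $y$ alone with $O(1)$ coefficients, and $M_q'$ is real. The contribution of $S(D)+\varepsilon\Pi D_y^{2k}$ to $R$ is
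\begin{equation}\label{eq.R}
\tilde SM_{2k}b+hM_{2k-1}A^j\nabla_jb+\sum_{l\geq2}h^lM_{2k-l}S_l(\nabla)b.
\end{equation}
In the same way, each $x'$-derivative in a term of $\mathcal J$, and each missing order of differentiation, contributes a factor $h$ to $\rho$.

Below, $*$ denotes a known function of class $O(1)$. The symbols $*(w)$, $*(Y)$ and $*(w,Y)$ denote such a function plus a real-linear differential expression, with $O(1)$ coefficients, in the indicated unknowns. Each remainder $O(h^l)$ is $h^l$ times a differential polynomial, with $O(1)$ coefficients, in the real and imaginary parts of the unknowns.

\emph{Step 2: case (I).} The real vector $e=g^{-1}A^j\partial_j(ga)=\ii A^j\nabla_ja$ is independent of $y$, and by \eqref{eq.transport}
\[ a\cdot e=\tfrac12g^{-2}\dv\big(g^2X(a)\big)=0. \]
Let $w_0\in a^\perp$ solve $\tilde Sw_0=e$. We take $b=a+\ii hw_0+h^2w$, with $w\in a^\perp\otimes\CC$, and we take $V_0$ and $V$ scalar. The unknowns are $(w,Y,V,c)$.

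The terms of order $h$ in \eqref{eq.R} cancel. In $a\cdot R$, the first term of \eqref{eq.R} disappears, and so does the part of the second that is linear in $a$, since $a\cdot e=0$. The coefficient of $h^2$ in $a\cdot R$ is therefore
\[ a\cdot\ii A^j\nabla_jw_0+a\cdot S_2(\nabla)a+V_0|a|^2. \]
The first two terms are real and independent of $y$, and we choose $V_0$ so that the sum vanishes. We claim that
\begin{align}
\Pi R&=h^2\big(\tilde Sw+*\big)+O(h^3),\label{eq.I1}\\
\rho^j&=X^j(a)+h^2\big(|a|^2Y^j+*(w)\big)+O(h^3),\label{eq.I2}\\
\re(a\cdot R)&=h^3\big(|a|^2(V+c)+*(w,Y)\big)+O(h^4),\label{eq.I3}\\
\rho^m&=h^2\rho_0+h^3\big(|a|^2(2kV+(2k-2)c)+*(w,Y)\big)+O(h^4),\label{eq.I4}
\end{align}
where $\rho_0$ is known and independent of $y$.

Equations \eqref{eq.I1} and \eqref{eq.I3} follow from \eqref{eq.R} and \eqref{eq.ansatz}, because $V$, $Y$ and $c$ first enter $R$ at order $h^3$.

For \eqref{eq.I2}, only the terms of $P$ with an $x'$-derivative contribute. The term $S_1$ gives $\re(\bar b\cdot A^jM_{2k-1}b)$, the term $S_l$ with $l\geq2$ is of order $h^{l-1}$, and $Y$ gives $h^2|a|^2Y^j+O(h^3)$. A term of order $h$ contains exactly one of $\ii w_0$, $\ii M'_q$ or $\nabla$, so its real part is zero.

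For \eqref{eq.I4} we examine each contribution to $\rho^m$.
\begin{itemize}
\item The terms that come from $\tilde S$ have the form $\overline{M_qb}\cdot\tilde SM_{q'}b$. Since $\tilde Sa=0$, we may replace $b$ by $b-a$ in both factors. Each term is thus $h^2w_0\cdot\tilde Sw_0+h^3{*}(w)+O(h^4)$.
\item Those that come from $S_1$ have the form $h\,\overline{M_qb}\cdot A^jM_{q'}\nabla_jb$, up to conjugation. If both factors $b$ are replaced by $a$, we get a function of $y$ times $a\cdot e=0$. What remains is $h^2$ times a known function of $x'$, plus $h^3{*}(w)+O(h^4)$.
\item The terms $S_2$ and $V_0$ give $h^2$ times a known function of $x'$, plus $h^3{*}+O(h^4)$. The terms $S_l$ with $l\geq3$, and the term $Y$, start at order $h^3$ or higher.
\item The unknowns $V$ and $c$ occur in $k$ and $k-1$ decompositions, respectively. With the factor $2$ in the definition of $\rho$, this gives the stated coefficients.
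\end{itemize}

\emph{Step 3: case (II).} We take $b=a$. Since $\re a$ and $\im a$ are independent, $V\mapsto Va$ maps the real symmetric matrices onto the real hyperplane
\[ \mathcal W=\{\omega\in\CC^n:\im(\bar a\cdot\omega)=0\}. \]
Fix a linear right inverse, and use it to identify $V$ with $\omega=Va\in\mathcal W$. The unknowns are $(Y,\omega,c)$. Note that $\ii\Theta a\in\mathcal W$. Also $A^j\nabla_ja\in\mathcal W$, since $X(a)=0$, so we may choose $V_0(x')$ with $V_0a=-A^j\nabla_ja$.

Let $\Pi'$ be the projection onto $\mathcal W$ along $\ii\RR a$. The terms that contain $S_0$ vanish identically, and the terms of order $h$ in $R$ cancel. Counting powers of $h$ as before, we get
\begin{align*}
\rho^j&=X^j(a)+h\big(|a|^2Y^j+*\big)+O(h^2),\\
\Pi'R&=h^2\big(\omega+c\,\ii\Theta a+*(Y)\big)+O(h^3),\\
\rho^m&=h\rho_0+h^2\big(2k\,\bar a\cdot\omega+(2k-1)c\,\bar a\cdot\ii\Theta a+*(Y)\big)+O(h^3).
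\end{align*}
Here $\rho_0$ collects the leading terms of $S_1$ and $V_0$, so it is independent of $y$.

\emph{Step 4: iteration.} In both cases, after division by the leading powers of $h$, the equations \eqref{eq.target} take the form
\[ \mathcal T\Xi=\Xi_*+h\,\mathcal N(\Xi). \]
Here $\Xi$ is the tuple of unknowns, $\Xi_*=O(1)$, $\mathcal N$ is a differential polynomial with $O(1)$ coefficients, and $\mathcal T$ is a block triangular linear differential operator.

The diagonal blocks of $\mathcal T$ are algebraic, independent of $t$ and invertible. In case (I) they are $\tilde S|_{a^\perp}$, $|a|^2$ and $|a|^2\left(\begin{smallmatrix}1&1\\2k&2k-2\end{smallmatrix}\right)$. In case (II) they are $|a|^2$ and the map
\[ (\omega,c)\longmapsto\big(\omega+c\,\ii\Theta a,\ 2k\,\bar a\cdot\omega+(2k-1)c\,\bar a\cdot\ii\Theta a\big), \]
which is invertible because $\bar a\cdot\ii\Theta a\neq0$. Hence $\mathcal T^{-1}$ is a differential operator with $O(1)$ coefficients.

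Put $\Xi_0=0$ and $\Xi_{l+1}=\mathcal T^{-1}(\Xi_*+h\,\mathcal N(\Xi_l))$. By induction, $\Xi_l=O(1)$ and $\Xi_{l+1}-\Xi_l=O(h^l)$. Thus $\Xi_{n_0}$ satisfies \eqref{eq.target}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{th.perturbation}]
Choose cutoff functions as follows: $\chi_1(x')$ is supported in $\{d<d_0\}$ and equals $1$ near $\Sigma$; $\chi_2(y)$ is supported in $|y|<y_0$ and equals $1$ for $|y|\leq y_0/2$; and $\chi_0$ is supported in the interior of $Z$ and equals $1$ near the support of $\chi_1\chi_2$. Fix $\varepsilon$ so that $\varepsilon\chi_0\Pi$ has $C^N$ norm less than $\delta/2$. Fix $\kappa$ with $\kappa y_0^2/8\geq N+k+4$, and apply Lemma \ref{th.wkb} with $n_0=N+2k+6$.

Multiply the coefficients of the perturbation in \eqref{eq.ansatz} by $\chi_0$. This defines the $c^{JJ'}$, and it does not change $P$ near the support of $\chi_1\chi_2$. Apart from $\varepsilon\chi_0\Pi$, these coefficients are $O(h)$, so their $C^N$ norms are less than $\delta$ for large $t$.

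Let $v=\chi_1\chi_2Fb$. Then
\[ Pv=\chi_1\chi_2F\lambda^{2k}R+[P,\chi_1]\chi_2Fb+\chi_1[P,\chi_2]Fb. \]
The first term is bounded by $t^Ce^{-(N+k+4)t}$, since $\nu+2k\leq k+3/2$. The second is supported where $d\geq d_1$, for some $d_1>0$, so it is bounded by $e^{-d_1t^2+Ct}$.

In the third term, the only parts of $P$ of order $2k$ in $y$ are $\tilde SD_y^{2k}$ and a term with coefficient $O(h)$. Since $\tilde Sb=O(h)$, the third term equals $F\lambda^{2k-2}O(1)=e^{\ii\varphi}O(h^{1/2-k})$. It is supported in $|y|\geq y_0/2$. Pair it with $u\in H^k(B)$ and integrate by parts $k$ times, using $e^{\ii\varphi}=hD_ye^{\ii\varphi}$. Each step gains a factor $h$, so the result is at most
\[ t^C\sup_{|y|\geq y_0/2}h^{1/2}\,\norm u_{H^k(B)}\leq t^Ce^{-\kappa y_0^2t/8}\norm u_{H^k(B)}. \]
Altogether, for large $t$,
\begin{equation}\label{eq.upper}
\Big|\int u\cdot Pv\Big|\leq e^{-(N+k+3)t}\norm u_{H^k(B)}.
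\end{equation}

Now let $f_t=h^{N+1}e^{\ii\varphi}\chi_1\chi_2b$. Its $C^N$ norm is at most $t^Ce^{-t}$, which is less than $\delta$ for large $t$. Restricting the integral to $\{d\leq t^{-2},\ |y|\leq t^{-1}\}$, and using $|b|\geq|a|$ and $-\nu\leq k$, we find
\[ \int\bar f_t\cdot v=\int h^{N+1-\nu}g\,\chi_1^2\chi_2^2\,|b|^2\geq C^{-1}t^{-m}e^{-(N+k+1)t}. \]
Hence, for large $t$, either $f=\re f_t$ or $f=\im f_t$ satisfies $|\int f\cdot v|\geq e^{-(N+k+2)t}$. With this $f$, the Euler-Lagrange equations of \eqref{eq.bad} are $Pu=f$. Since $P$ is real and formally self-adjoint, a weak solution satisfies $\int f\cdot v=\int u\cdot Pv$. Then \eqref{eq.upper} gives $\norm u_{H^k(B)}\geq e^t$, and it only remains to take $t$ large.
\end{proof}

\end{document}
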